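\documentclass[11pt]{amsart}

\usepackage[left=3cm, right=3cm, bottom=3cm, top=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Displaceable monotone Lagrangian spheres in Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a monotone Lagrangian sphere in a closed symplectic manifold can be displaceable, in dimension three and in every higher odd dimension. This answers a question of Y.~Sun. The spheres are vanishing cycles in Fano manifolds, and we compute their displacement energy exactly. We also prove a congruence between the Floer differential of a sphere and a closed Gromov-Witten invariant. Together these results show that the quintic del Pezzo threefold is the only Fano threefold of Picard rank one and index at least two which contains a displaceable Lagrangian sphere. Finally we determine the displacement energy of the Gelfand-Tsetlin sphere in the flag threefold.
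\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
Let $(X,\omega)$ be a closed symplectic manifold. A compact subset $K$ is \textit{displaceable} if some Hamiltonian diffeomorphism moves it off itself. The cost of doing so is the displacement energy
$$
\En_{K}=\inf\lbrace \norm{H_{t}}\mid \phi_{1}(K)\cap K=\emptyset\rbrace, \qquad \norm{H_{t}}=\int_{0}^{1}(\max_{X}H_{t}-\min_{X}H_{t})\,dt,
$$
where $\phi_{t}$ is the flow of $H_{t}$ and the infimum of the empty set is $\infty$. We call $X$ \textit{monotone} if $[\omega]=c_{1}(TX)$ on $\pi_{2}(X)$; this includes a choice of scale. A Fano manifold will carry a K\"ahler form in the class $c_{1}$ unless we say otherwise. Every Lagrangian sphere of dimension at least two in a monotone manifold is a monotone Lagrangian.

Displaceable Lagrangian spheres are known to exist if the ambient manifold is open or is not monotone. The graph of the Hopf map gives a monotone sphere in $\C^{m}\times\CP^{m-1}$, which a translation displaces \cite{ALP}. Pabiniak \cite{P} displaced the Gelfand-Tsetlin 3-sphere in the flag threefold for all non-monotone invariant symplectic forms. For the monotone form, the same sphere has vanishing Floer cohomology in characteristic zero by Nohara-Ueda \cite{NU}, and yet it is nondisplaceable by Cho-Kim-Oh \cite{CKO}. In his study of the displacement energy of Lagrangian 3-spheres, Sun \cite[Section 1.2]{Sun} asked whether every monotone Lagrangian 3-sphere in a closed symplectic 6-manifold is nondisplaceable, and what happens in higher dimensions.

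Displaceable monotone Lagrangians in closed simply connected manifolds were first found by Oakley-Usher \cite{OU}, with further examples by Brendel-Piccirilli \cite{BP} and Lou-Zhang \cite{LZ}. Those Lagrangians all have infinite fundamental group. In this article we answer Sun's question in every dimension.

\subsection{Main results}
For $m\geq 2$ and $1\leq d\leq m$ consider the smooth hypersurface
$$
X_{m,d}=\lbrace x_{0}y_{0}^{d}+x_{1}y_{1}^{d}+\cdots+x_{m}y_{m}^{d}=0\rbrace\subset \CP^{m}\times\CP^{m}.
$$
It is a Fano manifold of complex dimension $n=2m-1$.

\begin{theorem}\label{main}
For $2\leq d\leq m$, the manifold $X_{m,d}$ contains a displaceable monotone Lagrangian $n$-sphere $S$, and
$$
\En_{S}=\frac{n+1}{2}.
$$
Moreover $S$ has $d^{m}$ pairwise disjoint images under Hamiltonian diffeomorphisms.
\end{theorem}

Every Lagrangian $n$-sphere, $n\geq2$, in a closed monotone manifold has displacement energy at least $(n+1)/2$, and it is nondisplaceable when $n$ is even, see Proposition \ref{lower}. So Theorem \ref{main} covers all possible dimensions and realizes the least possible energy.

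The manifolds $X_{m,d}$ are projective bundles, but such a structure is not necessary. There is an example with second Betti number one. Let $V_{5}$ be the quintic del Pezzo threefold, a smooth section of $Gr(2,5)\subset\CP^{9}$ by three hyperplanes.

\begin{theorem}\label{quintic}
The threefold $V_{5}$ contains a Lagrangian 3-sphere $S$ with $\En_{S}=2$, which is the area of a line. It has three pairwise disjoint images under Hamiltonian diffeomorphisms.
\end{theorem}

Both theorems come from one construction. We degenerate the manifold to a variety with several nodes, which are permuted by a finite group. The vanishing cycles of these nodes are disjoint. On a suitable smooth fiber the finite group lies in a Hamiltonian torus, so they are also Hamiltonian isotopic. Then we let the nodes collide, and this gives the sharp bound on the energy. Elements of compact connected groups were used to displace Lagrangians in \cite{P, OU, LZ}, and nodal quintic del Pezzo threefolds are well known, see for example \cite{Xie}. The new point is to combine the symmetry with the degeneration.

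Next we give an obstruction which applies to all Lagrangian spheres, whether or not they are vanishing cycles. Let $X$ be closed and monotone, of real dimension $2n$ with $n=2m-1\geq 3$, and suppose that its minimal Chern number is $m$. Write $\mathcal{H}$ for the image of $\pi_{2}(X)$ in $H_{2}(X;\Z)/\text{torsion}$. A class $\beta\in\mathcal{H}$ with $c_{1}(\beta)=m$ has a descendant Gromov-Witten invariant
$$
N_{\beta}=\langle\tau_{m-2}(pt)\rangle_{0,1,\beta}\in\Z.
$$
For $n=3$ it counts rational curves of class $\beta$ through one point. Given a Lagrangian sphere $S\subset X$, let $\nu_{\beta}(S)\in\Z_{2}$ count holomorphic disks of class $\beta$ whose boundary passes through two generic points of $S$. These numbers are the coefficients of the Floer differential. For $n=3$ they are the reductions of Welschinger's two-point invariants \cite{W}, compare \cite[Section 3.2]{Sun}.

\begin{theorem}\label{congruence}
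In this situation every Lagrangian $n$-sphere $S\subset X$ satisfies
$$
\nu_{\beta}(S)\equiv N_{\beta} \mod 2.
$$
If $X$ contains a displaceable Lagrangian sphere, then $N_{\beta}$ is odd for exactly one class $\beta$.
\end{theorem}

The proof applies Steenrod squares to the moduli space of disks. For even-dimensional spheres, a different relation with closed invariants was found by Biran-Membrez \cite{BM}.

\begin{corollary}\label{classification}
\leavevmode
\begin{enumerate}
\item Let $X$ be a Fano threefold of index at least two, other than the blow-up of $\CP^{3}$ at a point. Then $X$ contains a displaceable Lagrangian sphere if and only if $X\cong V_{5}$.
\item All Lagrangian spheres in the monotone flag manifolds $X_{m,1}$ are nondisplaceable.
\item All Lagrangian spheres in a Fano complete intersection in projective space, of dimension $n\geq3$ and index greater than $(n+1)/4$, are nondisplaceable.
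\end{enumerate}
\end{corollary}

For $m=2$, part (2) extends the nondisplaceability of the sphere in \cite{CKO} to every Lagrangian sphere. Our last result concerns the main example of \cite[Section 6.3]{Sun}. Give $X_{m,1}$ the restriction $\omega_{A,B}$ of the product of Fubini-Study forms in which the lines of the two factors have areas $A$ and $B$. The Gelfand-Tsetlin sphere in this manifold is recalled in Section 5.

\begin{theorem}\label{flag}
The Gelfand-Tsetlin sphere $S\subset (X_{m,1},\omega_{A,B})$ has
$$
\En_{S}=\begin{cases}\min\lbrace A,B\rbrace & \text{if } A\neq B,\\ \infty & \text{if } A=B.\end{cases}
$$
\end{theorem}

For $m=2$ and $A\neq B$, the bounds recorded in \cite{Sun} are $\min\lbrace A,B\rbrace\leq\En_{S}\leq A+B$. None of our proofs uses the Floer theory with cylinder corrections introduced there.

\subsection{Future questions}
Theorem \ref{congruence} and the computation in Section 4.3 show that all Lagrangian spheres in $V_{5}$ have zero Floer cohomology with $\Z_{2}$ coefficients.

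\begin{question}
Is every Lagrangian sphere in $V_{5}$ displaceable?
\end{question}

Corollary \ref{classification} leaves one threefold of index two undecided. In index one we have the example $X_{2,2}$, but disks of Maslov index two appear and Theorem \ref{congruence} does not apply.

\begin{question}
Does the blow-up of $\CP^{3}$ at a point contain a Lagrangian sphere? Which Fano threefolds of index one contain a displaceable one?
\end{question}

The article is organized as follows. Section 2 collects the results from Floer theory that we use. Section 3 proves a displacement criterion for vanishing cycles and deduces Theorems \ref{main} and \ref{quintic}. Section 4 proves Theorem \ref{congruence} and Corollary \ref{classification}, and Section 5 proves Theorem \ref{flag}.

\section{Preliminaries}
Let $S$ be a Lagrangian $n$-sphere, $n\geq 2$, in a closed symplectic manifold $X$. The map $\pi_{2}(X)\rightarrow\pi_{2}(X,S)$ is onto, and it is an isomorphism for $n\geq3$. The Maslov index of a disk is twice the Chern number of a corresponding sphere. If $X$ is monotone, then $\omega(\beta)=\mu(\beta)/2$ for all disk classes.

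We use three known results.

\begin{enumerate}
\item[(F1)] (Chekanov \cite{Ch}.) Let $L$ be a closed Lagrangian and $J$ a compatible almost complex structure. Then $\En_{L}$ is at least the least area of a non-constant $J$-holomorphic sphere in $X$ or disk with boundary on $L$.

\item[(F2)] (Fukaya-Oh-Ohta-Ono \cite[Theorem J]{FOOO}, \cite{FOOO2}.) Let $L$ be spin with a weak bounding cochain $b$, and write its Floer cohomology over the Novikov ring as
$$
HF(L,b;\Lambda_{0})\cong\Lambda_{0}^{a}\oplus\bigoplus_{i}\Lambda_{0}/T^{\lambda_{i}}\Lambda_{0}.
$$
If $L$ is displaceable, then $a=0$ and $\En_{L}\geq\lambda_{i}$ for all $i$.

\item[(F3)] (Biran-Cornea \cite[Sections 2 and 3]{BC}.) Let $L$ be monotone with minimal Maslov number at least two. Take the pearl complex of $L$ over the $\Z_{2}$-group ring of the image of $\pi_{2}(X,L)$ in $H_{2}(X,L;\Z)$, weighting each trajectory by its class. Its homology is the Floer homology with these coefficients. In particular the complex is acyclic if $L$ is displaceable.
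\end{enumerate}

The next statement is a standard consequence of the grading.

\begin{proposition}\label{lower}
Let $S$ be a Lagrangian $n$-sphere, $n\geq2$, in a closed monotone manifold $X$. Then $\En_{S}\geq(n+1)/2$. If $S$ is displaceable, then $n$ is odd and the minimal Chern number of $X$ divides $(n+1)/2$.
\end{proposition}
\begin{proof}
Consider the canonical $A_{\infty}$-model on $H^{*}(S;\Lambda_{0})$. Non-zero classes contributing to it have even Maslov index $\mu(\beta)\geq2$. Since $\mathfrak{m}_{0,\beta}$ has degree $2-\mu(\beta)$, the curvature is a multiple of the unit, and $b=0$ is a weak bounding cochain.

The operator $\mathfrak{m}_{1,\beta}$ has degree $1-\mu(\beta)$. It can be non-zero only if $\mu(\beta)=n+1$, and then it maps $H^{n}(S)$ to $H^{0}(S)$. All such classes have area and Chern number $(n+1)/2$. Hence $\mathfrak{m}_{1}$ sends the generator of $H^{n}(S)$ to $cT^{(n+1)/2}\cdot1$ for a rational number $c$. If $c=0$ then $S$ is nondisplaceable by (F2). If $c\neq0$, then a spherical class of Chern number $(n+1)/2$ exists and the torsion exponent is $(n+1)/2$. Now apply (F2) again.
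\end{proof}

For upper bounds we use a cut-off. Write $\osc_{K}H=\max_{K}H-\min_{K}H$.

\begin{lemma}\label{cutoff}
Let $\phi_{t}$ be the flow of an autonomous Hamiltonian $H$ on $X$. If $K$ is compact and $\phi_{\tau}(K)\cap K=\emptyset$ for some $\tau>0$, then $\En_{K}\leq\tau\osc_{K}H$.
\end{lemma}
\begin{proof}
Let $I=[\min_{K}H,\max_{K}H]$ and $\eta>0$. Choose a smooth function $\chi:\R\rightarrow\R$ which is the identity near $I$ and takes values in the $\eta$-neighborhood of $I$. The flows of $H$ and $\chi\circ H$ both preserve $H^{-1}(I)$ and agree there. So $\tau\chi\circ H$ displaces $K$, with norm at most $\tau(\osc_{K}H+2\eta)$.
\end{proof}

\section{Displacing vanishing cycles}
\subsection{Degenerations with symmetry}
Let $(M,\omega)$ be a compact K\"ahler manifold with a holomorphic Hamiltonian action of a compact torus $G$, and let $\Gamma\subset G$ be a finite subgroup. Let $s,s',s''$ be holomorphic sections of a vector bundle $E\rightarrow M$, where $n=\dim_{\C}M-\operatorname{rank}E\geq2$. For real $\delta\geq0$ and $\epsilon\in\C$ put
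$$
s_{\delta,\epsilon}=s+\delta s'+\epsilon s'', \qquad Y_{\delta,\epsilon}=s_{\delta,\epsilon}^{-1}(0).
$$
Let $Z\subset Y_{0,0}$ be the compact set of zeros at which $s$ is not transverse to the zero section.

\begin{condition}\label{condition}
\leavevmode
\begin{enumerate}
\item For $\epsilon\neq0$ the section $s_{\delta,\epsilon}$ is transverse to the zero section.
\item The group $\Gamma$ preserves every $Y_{\delta,\epsilon}$, and $G$ preserves every $Y_{0,\epsilon}$.
\item There are points $q_{\delta}\in Y_{\delta,0}$, depending smoothly on $\delta>0$, with the following property. The total space $\mathcal{Y}_{\delta}=\lbrace(x,\epsilon)\mid s_{\delta,\epsilon}(x)=0\rbrace$ is cut out transversally at $(q_{\delta},0)$, and the holomorphic function $\epsilon$ on $\mathcal{Y}_{\delta}$ has a non-degenerate critical point there.
\item The stabilizer of $q_{\delta}$ in $\Gamma$ is trivial.
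\end{enumerate}
\end{condition}

Item (3) says that $q_{\delta}$ is a node which is smoothed to first order by $\epsilon$. The set $Z$ may have positive dimension.

\begin{theorem}\label{criterion}
Assume Condition \ref{condition}. Then $Y_{0,1}$ contains a Lagrangian $n$-sphere $S$ with the following properties.
\begin{enumerate}
\item The spheres $\gamma(S)$, $\gamma\in\Gamma$, are pairwise disjoint and Hamiltonian isotopic.
\item Let $H$ generate a circle subgroup $\lbrace\phi_{t}\rbrace_{t\in\R/\Z}$ of $G$, and suppose that $\phi_{1/d}$ is a non-trivial element of $\Gamma$. Then
$$
\En_{S}\leq\frac{1}{d}\osc_{Z}H.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
From now on $\epsilon$ is real. Over the region $\delta\geq0$, $\epsilon>0$, the manifolds $Y_{\delta,\epsilon}$ form a fiber bundle with compact symplectic fibers, and the pull-back of $\omega$ defines a connection on it. At a point $x\in Y_{\delta,\epsilon}$, the horizontal lift of $a\partial_{\delta}+b\partial_{\epsilon}$ is given by the unique $v\in T_{x}M$ such that
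\begin{equation}\label{lift}
v\perp T_{x}Y_{\delta,\epsilon}, \qquad ds_{\delta,\epsilon}(v)+as'(x)+bs''(x)=0.
\end{equation}
Parallel transport is symplectic and commutes with $\Gamma$. Note that (\ref{lift}) defines $v$ continuously at all transverse zeros, including those with $\epsilon=0$.

\textit{Step 1: the spheres.} For $\delta,\epsilon>0$, let $V_{\delta,\epsilon}\subset Y_{\delta,\epsilon}$ be the set of points whose parallel transport along $\lbrace\delta\rbrace\times(0,\epsilon]$ converges to $q_{\delta}$ as the second parameter tends to zero. This is the vanishing cycle of $q_{\delta}$, and it is a Lagrangian sphere \cite[Section 1]{Se}. For small $\epsilon$ it is a level set in the stable manifold of $(q_{\delta},0)$ for the negative gradient flow of the real part of the projection $\mathcal{Y}_{\delta}\rightarrow\C$. For larger $\epsilon$ it is obtained from this by parallel transport. The stable manifold of a hyperbolic fixed point depends smoothly on parameters, so $V_{\delta,\epsilon}$ depends smoothly on $(\delta,\epsilon)$. Let
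$$
S_{\delta,\epsilon}\subset Y_{0,\epsilon}
$$
be its parallel transport along $[0,\delta]\times\lbrace\epsilon\rbrace$, and put $S=S_{1,1}$.

For $\gamma\in\Gamma$, the sphere $\gamma(V_{\delta,\epsilon})$ consists of the points which converge to $\gamma(q_{\delta})$. These limits are distinct by item (4) of Condition \ref{condition}. So the spheres $\gamma(V_{\delta,\epsilon})$ are pairwise disjoint, and hence so are the spheres $\gamma(S_{\delta,\epsilon})$. The connected group $G$ acts on $Y_{0,\epsilon}$ in a Hamiltonian way, so each $\gamma$ is a Hamiltonian diffeomorphism of $Y_{0,\epsilon}$. This proves (1).

\textit{Step 2: the energy does not depend on the parameters.} Transport all the $S_{\delta,\epsilon}$ to $Y_{0,1}$ along the line $\delta=0$. We obtain a smooth connected family of Lagrangian spheres. Since $H^{1}(S^{n};\R)=0$, they are all Hamiltonian isotopic. Therefore the displacement energy of $S_{\delta,\epsilon}$ in $Y_{0,\epsilon}$ equals $\En_{S}$.

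\textit{Step 3: localization.} We claim that any open neighborhood $U\subset M$ of $Z$ contains $S_{\delta,\epsilon}$ when $\delta$ and $\epsilon$ are small. Choose a smooth function $\rho:M\rightarrow[0,1]$ which is $0$ near $Z$ and $1$ outside $U$. The support of $d\rho$ is compact and disjoint from $Z$. So there is $r>0$ such that, for $0\leq\delta,\epsilon\leq r$, all zeros of $s_{\delta,\epsilon}$ in this support are transverse. By (\ref{lift}) and compactness there is a constant $C$ such that $\abs{d\rho(v)}\leq C$ whenever $v$ is the horizontal lift of $\partial_{\delta}$ or $\partial_{\epsilon}$ over this square.

Each $q_{\delta}$ is a non-transverse zero of $s_{\delta,0}$. Hence all its accumulation points as $\delta\rightarrow0$ lie in $Z$, and $\rho(q_{\delta})=0$ for small $\delta$. Every point of $S_{\delta,\epsilon}$ is joined to $q_{\delta}$ by a horizontal path over two segments of total length $\delta+\epsilon$. Thus $\rho\leq C(\delta+\epsilon)$ on $S_{\delta,\epsilon}$. When this is less than one, the sphere lies in $U$.

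\textit{Step 4: the estimate.} Let $\eta>0$. By Step 3 we can choose $\delta,\epsilon$ so that the oscillation of $H$ on $S_{\delta,\epsilon}$ is at most $\osc_{Z}H+\eta$. The restriction of $H$ to $Y_{0,\epsilon}$ generates the circle action there, and $\phi_{1/d}$ displaces $S_{\delta,\epsilon}$ by Step 1. Lemma \ref{cutoff} and Step 2 give $\En_{S}\leq(\osc_{Z}H+\eta)/d$, which proves (2).
\end{proof}

In the examples we use the following formula. If lines in $\CP^{N}$ have area $a$, then the circle action with weights $w_{0},\dots,w_{N}$ is generated, up to sign, by $a\sum w_{j}\abs{z_{j}}^{2}/\abs{z}^{2}$.

\subsection{Hypersurfaces of bidegree $(1,d)$}
\begin{proof}[Proof of Theorem \ref{main}]
Let $M=\CP^{m}\times\CP^{m}$, with lines of area $m$ in the first factor and $m+1-d$ in the second. By adjunction, this form represents $c_{1}$ on any smooth hypersurface of bidegree $(1,d)$. Set
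$$
s_{\delta,\epsilon}=\epsilon x_{0}y_{0}^{d}+\sum_{i=1}^{m}x_{i}(y_{i}^{d}-\delta y_{0}^{d}),
$$
so that $Y_{0,1}=X_{m,d}$. The torus $G=(S^{1})^{m}$ acts by
$$
x_{i}\mapsto t_{i}^{-d}x_{i}, \qquad y_{i}\mapsto t_{i}y_{i} \qquad (1\leq i\leq m),
$$
fixing $x_{0}$ and $y_{0}$. Let $\Gamma=\lbrace t\mid t_{i}^{d}=1 \text{ for all } i\rbrace$, a group of order $d^{m}$.

We check Condition \ref{condition}. If $\epsilon\neq0$ and all derivatives in $x$ vanish, then $y_{0}=0$ and then $y_{i}=0$ for all $i$, which is impossible. This gives (1). Item (2) is clear from the equation. Let
$$
q_{\delta}=([1:0:\cdots:0],[1:\delta^{1/d}:\cdots:\delta^{1/d}]).
$$
In the chart $x_{0}=y_{0}=1$, the functions $x_{i}$ and $u_{i}=y_{i}^{d}-\delta$ are local coordinates centered at $q_{\delta}$. The equation of $\mathcal{Y}_{\delta}$ is $\epsilon=-\sum x_{i}u_{i}$, which gives (3). The group $\Gamma$ multiplies the non-zero coordinates $y_{i}$ of $q_{\delta}$ by independent roots of unity, which gives (4).

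At a point of $Z$ the derivatives of $s=\sum_{i\geq1}x_{i}y_{i}^{d}$ in $x$ vanish, so $y_{1}=\cdots=y_{m}=0$. The first circle factor of $G$ is generated, up to sign, by
$$
H=dm\frac{\abs{x_{1}}^{2}}{\abs{x}^{2}}-(m+1-d)\frac{\abs{y_{1}}^{2}}{\abs{y}^{2}}.
$$
Therefore $\osc_{Z}H\leq dm$. Since $d\geq2$, the map $\phi_{1/d}$ is a non-trivial element of $\Gamma$. Theorem \ref{criterion} gives a sphere with $d^{m}$ disjoint Hamiltonian images and $\En_{S}\leq m=(n+1)/2$. The opposite inequality is Proposition \ref{lower}.
\end{proof}

\subsection{The quintic del Pezzo threefold}
\begin{proof}[Proof of Theorem \ref{quintic}]
Let $e_{0},\dots,e_{4}$ be the standard basis of $\C^{5}$ and $e^{0},\dots,e^{4}$ the dual basis. We regard the Pl\"ucker coordinate $p_{ij}$ as the skew form $e^{i}\wedge e^{j}$. Let $M=Gr(2,5)$ with the Fubini-Study form in which lines have area $2$. It represents $c_{1}$ on a smooth section by three hyperplanes. Take $E=\mathcal{O}(1)^{\oplus3}$ and $s_{\delta,\epsilon}=(\theta_{1},\theta_{2},\theta_{3})$, where
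$$
\theta_{1}=p_{03}-\epsilon p_{12}+\delta p_{24}, \qquad \theta_{2}=p_{04}-p_{13}, \qquad \theta_{3}=p_{14}-p_{23}.
$$
The group $G=S^{1}$ acts by $e_{j}\mapsto t^{j}e_{j}$, so $p_{ij}$ has weight $i+j$. Let $\Gamma$ be its subgroup of order three. The forms $\theta_{2}$ and $\theta_{3}$ are homogeneous, and the three terms of $\theta_{1}$ have weights $3,3,6$. So item (2) of Condition \ref{condition} holds.

\textit{The singular points.} The tangent space of $M$ at a plane $U$ is $\operatorname{Hom}(U,\C^{5}/U)$. Hence a zero $U$ of $s_{\delta,\epsilon}$ is non-transverse exactly when $U\subset\ker\theta$ for a non-trivial combination $\theta=a_{1}\theta_{1}+a_{2}\theta_{2}+a_{3}\theta_{3}$. Such a skew form has rank at most two, so its five $4\times4$ Pfaffians vanish. They are
$$
-\epsilon a_{1}^{2}, \qquad -\epsilon a_{1}a_{2}, \qquad -a_{1}a_{3}-a_{2}^{2}, \qquad -\delta a_{1}^{2}-a_{2}a_{3}, \qquad \delta a_{1}a_{2}-a_{3}^{2}.
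$$
If $\epsilon\neq0$, the first, third and fifth expressions give $a_{1}=a_{2}=a_{3}=0$ in turn. This proves item (1), and $Y_{0,1}$ is the threefold $V_{5}$.

If $\delta=\epsilon=0$, the fifth and third expressions give $a_{3}=a_{2}=0$. Then $\theta$ is a multiple of $p_{03}$, whose kernel is $\langle e_{1},e_{2},e_{4}\rangle$. On planes in this kernel, $\theta_{2}$ vanishes and $\theta_{3}=p_{14}$. So $Z$ is the projective line spanned by $e_{1}\wedge e_{2}$ and $e_{2}\wedge e_{4}$. These vectors have weights $3$ and $6$. Hence the Hamiltonian $H$ of the circle action satisfies
\begin{equation}\label{osc}
\osc_{Z}H=2\cdot(6-3)=6.
\end{equation}

\textit{The nodes.} Write $\delta=b^{3}$ with $b>0$. Then
\begin{equation}\label{factor}
\theta_{1}+b\theta_{2}-b^{2}\theta_{3}=\xi\wedge\zeta-\epsilon p_{12}, \qquad \xi=e^{0}-be^{1}+b^{2}e^{2}, \quad \zeta=e^{3}+be^{4}.
\end{equation}
The common kernel of $\xi$ and $\zeta$ has the basis
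$$
u_{1}=be_{0}+e_{1}, \qquad u_{2}=be_{1}+e_{2}, \qquad u_{3}=e_{4}-be_{3}.
$$
Let $q_{\delta}=\langle u_{1},u_{2}\rangle$. Its non-zero Pl\"ucker coordinates are $(p_{01},p_{02},p_{12})=(b^{2},b,1)$. So $q_{\delta}\in Y_{\delta,0}$, and its stabilizer in $\Gamma$ is trivial. This is item (4).

Choose vectors $v_{1},v_{2}$ dual to $\xi,\zeta$. The planes near $q_{\delta}$ are spanned by
$$
u_{i}+w_{i}u_{3}+z_{i1}v_{1}+z_{i2}v_{2}, \qquad i=1,2,
$$
and $(w,z)$ are coordinates on $M$. In this chart $\xi\wedge\zeta=\det z$. For $z=0$ we compute
$$
\theta_{2}=-b^{2}w_{1}+2bw_{2}, \qquad \theta_{3}=-2bw_{1}+w_{2}.
$$
The determinant of this linear system is $3b^{2}\neq0$. So $\lbrace\theta_{2}=\theta_{3}=0\rbrace$ is smooth at $q_{\delta}$, with local coordinates $z_{ij}$. By (\ref{factor}) the remaining equation of $\mathcal{Y}_{\delta}$ is
$$
\epsilon=\frac{z_{11}z_{22}-z_{12}z_{21}}{p_{12}}.
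$$
Since $p_{12}=1$ at $q_{\delta}$, item (3) holds.

Now Theorem \ref{criterion} with $d=3$ and (\ref{osc}) give a sphere with three disjoint Hamiltonian images and $\En_{S}\leq2$. Proposition \ref{lower} gives equality.
\end{proof}

\section{Computations of Floer cohomology modulo two}
In this section $X$ is closed and monotone with minimal Chern number $m\geq2$, and $S$ is a Lagrangian sphere of dimension $n=2m-1$. We fix a class $\beta\in\mathcal{H}$ with $c_{1}(\beta)=m$, and identify disk classes with spherical classes. Cohomology has $\Z_{2}$ coefficients.

\subsection{Disks of minimal area}
The class $\beta$ has the least positive area among disk classes. So holomorphic spheres in this class are simple, and the same is true of disks by Lazzarini's decomposition theorem \cite{La}. For a generic compatible almost complex structure we therefore have the following manifolds.

\begin{enumerate}
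\item The unparametrized disks of class $\beta$ form a manifold $\N^{\circ}$ of dimension $n+2m-3=2n-2$. Disks with one boundary marked point form an oriented circle bundle $C^{\circ}\rightarrow\N^{\circ}$, with an evaluation map to $S$.
\item The spheres of class $\beta$ with one marked point form a closed manifold of dimension $2n+2m-4$, whose evaluation map is transverse to $S$. Let $\mathcal{B}$ be the preimage of $S$. It is a closed manifold of dimension $2n-3$, with an evaluation map $g:\mathcal{B}\rightarrow S$. Let $\mathcal{L}\rightarrow\mathcal{B}$ be the bundle of tangent lines at the marked point.
\end{enumerate}

For generic $p\in S$, the fiber $g^{-1}(p)$ is the moduli space of spheres through $p$. So by the definition of the descendant invariant,
\begin{equation}\label{descendant}
N_{\beta}\equiv\langle c_{1}(\mathcal{L})^{m-2},[g^{-1}(p)]\rangle \mod 2.
\end{equation}

The space $\N^{\circ}$ can fail to be compact because the boundary of a disk can shrink to a point. The analysis of this degeneration is in \cite[Proposition 3.8.27 and Subsection 7.4.1]{FOOO}; its analogue for cylinders is the basis of \cite[Section 4.5]{Sun}. We need it in the following form.

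\begin{lemma}\label{gluing}
The space $\N^{\circ}$ is the interior of a compact manifold $\N$ with $\partial\N=\mathcal{B}$. The bundle $C^{\circ}$ extends to an oriented circle bundle $C\rightarrow\N$, whose restriction to $\mathcal{B}$ is the circle bundle of $\mathcal{L}$ up to orientation. The evaluation map extends to a continuous map $f:C\rightarrow S$, which equals $g(b)$ on the whole fiber over $b\in\mathcal{B}$.
\end{lemma}
\begin{proof}
By minimality of the area, a stable map of class $\beta$ has only one non-constant component. So the Gromov compactification of $C^{\circ}$ adds a single stratum, which is a copy of $\mathcal{B}$. Its elements consist of a sphere attached to the center of a constant disk, the disk carrying the boundary marked point. These stable maps have no automorphisms, and they are regular by the transversality in (2).

The gluing parameter at the interior node lies in $\mathcal{L}$, because the boundary marked point trivializes the tangent line of the constant disk. Gluing therefore identifies a neighborhood of this stratum with a disk bundle in $\mathcal{L}$. Moving the marked point around the constant disk rotates the gluing parameter, and the gluing map can be chosen equivariantly for this rotation, as in the reference above. Forgetting the marked point is then the map $(b,v)\mapsto(b,\abs{v})$. This gives a collar $\mathcal{B}\times[0,r)$ which compactifies $\N^{\circ}$. We obtain $C$ by replacing the zero section of $\mathcal{L}$ with its circle of normal directions. The evaluation map is continuous on the Gromov compactification and equals $g$ on the added stratum.
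\end{proof}

Consider the two-point evaluation map
$$
f^{(2)}:C\times_{\N}C\rightarrow S\times S, \qquad (c,c')\mapsto(f(c),f(c')).
$$
Both sides have dimension $2n$, and the boundary of the source is mapped into the diagonal. Hence $f^{(2)}$ has a degree modulo two over the complement of the diagonal. This degree is $\nu_{\beta}(S)$.

\subsection{Steenrod squares}
The rest of the argument is topological. Let $\pi:D\rightarrow\N$ be the disk bundle of $C$, and let $e\in H^{2}(\N)$ be its Euler class modulo two. Then $D$ is a compact $2n$-manifold with $\partial D=C\cup D|_{\mathcal{B}}$. We extend $f$ to $\partial D$ by $g\circ\pi$ on $D|_{\mathcal{B}}$. Let $a$ be the generator of $H^{n}(S)$.

\begin{proposition}\label{steenrod}
We have $\deg f^{(2)}=\langle g^{*}a\cup e^{m-2},[\mathcal{B}]\rangle$ in $\Z_{2}$.
\end{proposition}
\begin{proof}
Let $u\in H^{2}(D,C)$ be the Thom class and let $\partial^{*}:H^{*}(\partial D)\rightarrow H^{*+1}(D,\partial D)$ be the connecting map. By the Thom isomorphism there is a unique class $x\in H^{n-1}(\N,\mathcal{B})$ such that
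$$
\partial^{*}(f^{*}a)=x\cup u.
$$
We compute $\langle x^{2},[\N,\mathcal{B}]\rangle$ in two ways.

First, give $\N$ a smooth structure using the collar, and homotope $f$ to a smooth map which is still constant on the fibers over $\mathcal{B}$. Neither $x$ nor $\deg f^{(2)}$ changes. Choose distinct regular values $p,q$ of $f$ such that $(p,q)$ is a regular value of $f^{(2)}$. Under Poincar\'e-Lefschetz duality, $\partial^{*}$ corresponds to the inclusion $\partial D\subset D$ and the Thom isomorphism corresponds to $\pi$. So $x$ is dual to each of the two cycles
$$
\pi:f^{-1}(p)\rightarrow\N, \qquad \pi:f^{-1}(q)\rightarrow\N.
$$
They do not meet over $\mathcal{B}$, since $f$ is constant on each fiber there. Their intersections in the interior are transverse and are exactly the preimages of $(p,q)$ under $f^{(2)}$. Therefore
\begin{equation}\label{square}
\langle x^{2},[\N,\mathcal{B}]\rangle=\deg f^{(2)}.
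\end{equation}

Second, the total Steenrod square fixes $a$ and commutes with $f^{*}$ and $\partial^{*}$. So it fixes $x\cup u$. Since $\Sq(u)=(1+e)u$, the Cartan formula gives $\Sq(x)(1+e)=x$, that is,
$$
\Sq(x)=x(1+e+e^{2}+\cdots).
$$
The class $x$ has degree $n-1=2(m-1)$. Comparing terms of degree $2n-2$ we get
$$
x^{2}=\Sq^{n-1}(x)=x\cup e^{m-1}.
$$
It follows that
$$
\langle x^{2},[\N,\mathcal{B}]\rangle=\langle x\cup u\cup\pi^{*}e^{m-1},[D,\partial D]\rangle=\langle f^{*}a\cup\pi^{*}e^{m-1},[\partial D]\rangle.
$$
On $\partial D$ the class $\pi^{*}e$ is the image of $u|_{\partial D}\in H^{2}(\partial D,C)\cong H^{2}(D|_{\mathcal{B}},C|_{\mathcal{B}})$. This is the Thom class of the zero section $\mathcal{B}\subset D|_{\mathcal{B}}$, so $\pi^{*}e$ is Poincar\'e dual to $\mathcal{B}$ in $\partial D$. The last pairing therefore equals $\langle g^{*}a\cup e^{m-2},[\mathcal{B}]\rangle$. Together with (\ref{square}) this proves the proposition.
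\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence}]
By Lemma \ref{gluing}, the restriction of $e$ to $\mathcal{B}$ is $c_{1}(\mathcal{L})$ modulo two. The class $g^{*}a$ is dual to $g^{-1}(p)$. So Proposition \ref{steenrod} and (\ref{descendant}) give $\nu_{\beta}(S)\equiv N_{\beta}$.

Now take a Morse function on $S$ with only a minimum $p$ and a maximum $q$. A rigid pearly trajectory from $p$ to $q$ has total Maslov index $n+1$. This is the minimal Maslov number, so the trajectory consists of one disk passing through $p$ and $q$. Over the ring $\Z_{2}[\mathcal{H}]$ the pearl complex is thus generated by $p$ and $q$, with
$$
dp=P\cdot q, \qquad dq=0, \qquad P=\sum_{c_{1}(\beta)=m}\nu_{\beta}(S)\,T^{\beta}.
$$
If $S$ is displaceable, the complex in (F3) is acyclic, so the coefficient of its differential is a unit. Its image $P$ in $\Z_{2}[\mathcal{H}]$ is then a unit as well. This is a ring of Laurent polynomials over $\Z_{2}$, and its only units are the monomials. Hence exactly one $N_{\beta}$ is odd.
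\end{proof}

\subsection{Applications to Fano manifolds}
\begin{proof}[Proof of Corollary \ref{classification}]
A Fano manifold is simply connected, and its minimal Chern number equals its index.

We begin with (2). The manifold $X_{m,1}$ has index $m$, and each of its two projections to $\CP^{m}$ is a $\CP^{m-1}$-bundle. Let $\beta$ be the class of a line in a fiber of one projection. All curves in this class are lines in fibers, and they are regular because their normal bundle is $\mathcal{O}(1)^{m-2}\oplus\mathcal{O}^{m}$. The lines through a point form a $\CP^{m-2}$, on which the cotangent line at the marked point is $\mathcal{O}(1)$. So $N_{\beta}=1$. The two projections give two different classes with odd invariant, and Theorem \ref{congruence} applies.

For (1) we use the classification of Fano threefolds of index at least two \cite{IP}. They are $\CP^{3}$, the quadric, the del Pezzo threefolds $V_{1},\dots,V_{5}$ of Picard rank one, the flag threefold $X_{2,1}$, the product $(\CP^{1})^{3}$, and the blow-up of $\CP^{3}$ at a point. The first two have indices $4$ and $3$, so they are excluded by Proposition \ref{lower}. The flag threefold is excluded by (2). The product has three classes with $N_{\beta}=1$, so it is excluded by Theorem \ref{congruence}.

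For $V_{k}$ there is one class $\beta$ with Chern number two, and $N_{\beta}$ is the coefficient of $t^{2}$ in the quantum period. By \cite{CCGK}, where $V_{k}$ is called $B_{k}$, the values are
$$
\begin{array}{c|ccccc}
k & 1 & 2 & 3 & 4 & 5\\ \hline
N_{\beta} & 60 & 12 & 6 & 4 & 3
\end{array}
$$
So Theorem \ref{congruence} excludes $V_{1},\dots,V_{4}$. The threefold $V_{5}$ contains a displaceable sphere by Theorem \ref{quintic}.

For (3), suppose that a complete intersection of multidegree $(d_{1},\dots,d_{r})$ contains a displaceable sphere. By Proposition \ref{lower} its index divides $(n+1)/2$. Being greater than $(n+1)/4$, the index equals $(n+1)/2\geq2$. In particular some $d_{i}$ is at least two. The only class with Chern number $(n+1)/2$ is that of a line, and Givental's formula \cite{Gi} gives $N_{\beta}=d_{1}!\cdots d_{r}!$. This number is even, contradicting Theorem \ref{congruence}.
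\end{proof}

\section{Displacement energy in flag manifolds}
The group $U(m+1)$ acts on $X_{m,1}$ by the standard representation on $x$ and its conjugate on $y$. For the form $\omega_{A,B}$, the moment map is the Hermitian matrix
$$
\mu=(\mu_{ij})_{0\leq i,j\leq m}=A\frac{xx^{*}}{\abs{x}^{2}}-B\frac{\bar{y}\bar{y}^{*}}{\abs{y}^{2}}.
$$
Here, up to an overall sign, the function $\operatorname{tr}(\xi\mu)$ generates the flow $\exp(2\pi it\xi)$. The map $\mu$ identifies $X_{m,1}$ with the Hermitian matrices having eigenvalues $A,-B,0,\dots,0$. The \textit{Gelfand-Tsetlin sphere} is the set where $\mu_{ij}=0$ for all $i,j\geq1$:
\begin{equation}\label{GT}
S=\left\lbrace\begin{pmatrix}A-B & z^{*}\\ z & 0\end{pmatrix} \;\middle|\; z\in\C^{m},\ \abs{z}^{2}=AB\right\rbrace.
\end{equation}
It is an orbit of $U(m)$ of dimension $2m-1$ in the zero level of the moment map of $U(m)$, so it is Lagrangian.

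For the upper bound we pull back a Hamiltonian from $\mathfrak{su}(2)^{*}$. Such functions are the collective Hamiltonians of Guillemin-Sternberg \cite{GS}, and the argument is a non-abelian version of McDuff's probes \cite{Mc}.

\begin{proof}[Proof of Theorem \ref{flag}]
If $A=B$, the form is a multiple of the monotone one and Corollary \ref{classification}(2) applies. By symmetry we may now assume that $A>B$.

\textit{The lower bound.} At a point of $S$, the vector $x$ is an eigenvector of the matrix in (\ref{GT}) with eigenvalue $A$. So $Ax_{i}=z_{i}x_{0}$ for $i\geq1$, and $x_{0}\neq0$. In the same way $y_{0}\neq0$. Thus $S$ is disjoint from the divisors $\lbrace x_{0}=0\rbrace$ and $\lbrace y_{0}=0\rbrace$.

Use the integrable complex structure. A holomorphic sphere, or a holomorphic disk with boundary on $S$, has area $kA+lB$, where $k$ and $l$ are its intersection numbers with the two divisors. For a sphere these are the degrees of its two projections. For a disk they are non-negative by positivity of intersections. So every non-constant curve has area at least $B$, and $\En_{S}\geq B$ by (F1).

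\textit{The upper bound.} The subgroup $SU(2)$ acting on the coordinates with indices $0$ and $1$ has moment map
$$
\Phi=\left(\tfrac{1}{2}(\mu_{00}-\mu_{11}),\ \mu_{10}\right):X_{m,1}\rightarrow\R\times\C\cong\mathfrak{su}(2)^{*}.
$$
Write $h$ for the first coordinate on $\R\times\C$. It generates the rotation of period one about the $h$-axis. So on the coadjoint orbit of radius $r$, the cap $\lbrace h\geq c\rbrace$ has symplectic area $r-c$, and the whole orbit has area $2r$. Put
$$
R=\frac{A+B}{2}, \qquad h_{0}=\frac{A-B}{2}>0.
$$
The eigenvalues of the upper left $2\times2$ block of $\mu$ lie in $[-B,A]$, and $\abs{\Phi}$ is half of their difference. So $\abs{\Phi}\leq R$ everywhere. By (\ref{GT}) we have $h\circ\Phi=h_{0}$ on $S$. Therefore $\Phi(S)$ lies in the shell $h_{0}\leq\abs{\xi}\leq R$ and in the cone over the cap
$$
K=\lbrace\abs{\xi}=R,\ h\geq h_{0}\rbrace.
$$

The cap has area $R-h_{0}=B$, which is less than half the area of its orbit. Hence for every $\eta>0$ it is displaced in that orbit by a Hamiltonian $F_{t}$ with $\norm{F_{t}}<B+\eta$. Indeed, we can identify a disk of area slightly more than $2B$ with a rectangle containing $K$ in one half, and cut off the translation to the other half. Normalize so that $\min F_{t}=0$. Choose a smooth function $\chi:[0,\infty)\rightarrow[0,1]$ which vanishes near $0$ and equals $1$ on $[h_{0},R]$, and define
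$$
\widetilde{F}_{t}(\xi)=\chi(\abs{\xi})\,\frac{\abs{\xi}}{R}\,F_{t}\!\left(\frac{R\xi}{\abs{\xi}}\right).
$$
On the shell this function is homogeneous of degree one. The Poisson structure of $\mathfrak{su}(2)^{*}$ is linear, so on each orbit in the shell the flow of $\widetilde{F}_{t}$ is the flow of $F_{t}$ conjugated by the dilation. It therefore displaces $\Phi(S)$.

Since $\Phi$ is a Poisson map, it intertwines the flow of $\widetilde{F}_{t}\circ\Phi$ with the flow of $\widetilde{F}_{t}$. So $\widetilde{F}_{t}\circ\Phi$ displaces $S$. Finally, $\abs{\Phi}\leq R$ implies $0\leq\widetilde{F}_{t}\circ\Phi\leq\max F_{t}$. Hence $\En_{S}<B+\eta$ for every $\eta>0$.
\end{proof}

\end{document}
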